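\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\as}{\alpha_s}
\newcommand{\sh}{\hat s}
\newcommand{\ub}{\bar u}
\newcommand{\gl}{\tilde g}
\newcommand{\M}{{\cal M}}
\begin{document}

\title{Exact Angular Sum Rules and Light Gluinos in\\ Three-jet Photoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dependence of $3+1$ jet photoproduction on the linear polarization of the photon is obtained in closed form at leading order. We define an angle $\Theta$, built from the three jets and the scattered electron, whose $\cos2\Theta$ moment is proportional to $C_A-2T_Fn_f$ for jets at finite separation. The $C_F^2$ terms, the identical-quark interference and all gluon-initiated processes cancel from this moment exactly. A second projection isolates $C_A-C_F$, which has opposite signs in QCD and in an abelian gluon model. The ratio of the two is independent of the parton distributions and of $\as$. It is $-6/5$ in five-flavour QCD, $-3$ if a massless gluino is added, and $+30$ in the U(1)$_3$ model.
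\end{abstract}

\section{Introduction}

At an electron--proton collider, small-angle scattering of the electron supplies a beam of quasi-real photons. When such a photon interacts directly with a parton, the lowest-order process containing the triple-gluon vertex is the production of three jets of large transverse momentum. Together with the proton remnant they form a $3+1$ jet event.

Mu\~noz-Tapia and Stirling \cite{MS} proposed to analyse these events with an angle $\theta_H$, measured between the plane of the hardest jet and the beam and the plane of the two softer jets. They found numerically that its distribution depends on the subprocess and differs between QCD and an abelian model, and that a light gluino changes it very little. The ZEUS collaboration later measured $\theta_H$ and related angles \cite{ZEUS}. The data agree with SU(3) and disfavour, for example, SU($N$) at large $N$. Each of these distributions is a mixture of four colour structures, proportional to $C_F^2$, $C_FC_A$, $C_FT_F$ and $T_FC_A$, whose shapes have to be computed by folding the matrix elements with parton distributions and cuts.

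A cleaner signal is known when two partons are nearly collinear. The splitting of a linearly polarized gluon has an azimuthal modulation proportional to
\begin{equation}
b=C_A-2T_Fn_f .
\label{b}
\end{equation}
Such spin correlations have a long history \cite{BDS,CK}, and the rotation of two almost collinear jets has been proposed as a test of gluon self-interactions \cite{DS}. The effect has been resummed for jet substructure \cite{CMZ,KSSV} and recently observed by CMS \cite{CMS}. In all this work the simple form of the modulation is a property of the limit of small opening angle.

In this study we show that in photoproduction the collinear approximation can be dispensed with. The extra information required is the azimuth of the scattered electron, which fixes the plane of polarization of the photon. The polarization-dependent part of the cross section turns out to be governed by a rational function of the complex coordinates of the jet directions, with no dependence on their complex conjugates. A suitable rotation of the two softer jets is then a contour integral, and it extracts $b$ at finite jet separation. The helicity amplitudes that we use are standard \cite{amp,MP}, and three-particle cross sections for linearly polarized gluons have been derived in the small-$x$ framework \cite{ABMT}. To our knowledge the closed form (\ref{H}) and the sum rules (\ref{null}), (\ref{main}) and (\ref{second}) are new.

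We work at ${\cal O}(\alpha\as^2)$, as do the photoproduction calculations in Refs.~\cite{MS,ZEUS}, and `exact' will always mean exact in the jet kinematics at this order. Quarks are massless, and the photon virtuality $Q^2$ is neglected in comparison with the jet scales.

In Section 2 we calculate the polarized cross section. In Section 3 we define the angle $\Theta$ and derive the sum rules. Gluinos are included in Section 4, and Section 5 contains our conclusions.

\section{The polarized $3+1$ jet cross section}

Let $k$ be the momentum of the photon, $p_0$ that of the incoming parton, and $p_1,p_2,p_3$ those of the jets, with $\sh=2k\cdot p_0$. The parton carries a fraction $x$ of the proton momentum and the photon a fraction $y$ of the electron momentum. We write transverse momenta as complex numbers, ${\bf p}_i=P_{Ti}e^{i\phi_i}$, and define
\begin{equation}
u_i=\frac{k\cdot p_i}{k\cdot p_0},\qquad
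z_i=\frac{{\bf p}_i}{u_i\sqrt{\sh}}=e^{-\eta_i+i\phi_i}.
\end{equation}
Here $\sum u_i=1$, and $\eta_i$ is the pseudorapidity in the photon--parton centre-of-mass frame, positive in the proton direction. The incoming parton sits at $z=0$ and the photon at $z=\infty$.

For $Q^2$ well above its kinematic minimum, the photon is linearly polarized in the electron scattering plane with degree $\epsilon=2(1-y)/[1+(1-y)^2]$ \cite{BGMS}. If $\phi_e$ is the azimuth of that plane, the squared matrix element is
\begin{equation}
\tfrac12\left(|\M_+|^2+|\M_-|^2\right)
+\epsilon\,{\rm Re}\left(e^{-2i\phi_e}\M_+\M_-^*\right),
\end{equation}
where $\M_\pm$ are the amplitudes for the polarization vectors $(1,\pm i)/\sqrt2$. Only the second term will be needed.

Consider the helicities with all particles outgoing. A five-point tree amplitude vanishes unless two or three of them are negative. Thus $\M_+$ and $\M_-$ are both non-zero only if exactly two of the four partons have negative helicity. One of the amplitudes is then maximally helicity violating (MHV), and the other is the conjugate of an MHV amplitude. Such amplitudes factorize, for any photon energy, into the eikonal factor of the photon and a four-parton expression \cite{amp,MP}. In our variables, up to a common phase,
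\begin{equation}
\M_+=e\sqrt{2/\sh}\;D\,B,\qquad
\M_-=e\sqrt{2/\sh}\;D^*\,\widetilde B,\qquad
D=\sum_{i=1}^3 e_iz_i .
\label{fact}
\end{equation}
The $e_i$ are the electric charges of the outgoing partons. The factor $B$ is the four-parton amplitude written with the spinor products $\langle ij\rangle\propto z_i-z_j$ alone, and $\widetilde B$ is the same amplitude written with the conjugate products $[ij]$ alone.

It follows that $B\widetilde B^*$ is a rational function of the $\langle ij\rangle$. Since each parton has the same helicity in both factors, the product is unchanged by a rescaling of any one spinor. It therefore depends only on the cross ratio of the points $0,z_1,z_2,z_3$, that is, on the ratios of
\begin{equation}
A_1=z_1(z_2-z_3),\qquad A_2=z_2(z_3-z_1),\qquad A_3=z_3(z_1-z_2),
\end{equation}
which satisfy $A_1+A_2+A_3=0$.

To identify this function, cross the photon to the final state and let it become soft. The partons then undergo $2\to2$ scattering, $B$ and $\widetilde B$ both become the Born amplitude, and $A_1:A_2:A_3=s_{01}:s_{02}:s_{03}$, where $s_{0i}$ are the Mandelstam invariants. A rational function is fixed by its values on a real interval. Summing over parton helicities and colours, we conclude that throughout the three-jet phase space
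\begin{equation}
\sum\M_+\M_-^*=\pm\frac{2e^2}{\sh}\,D^2\,{\cal B}(A_1,A_2,A_3),
\label{key}
\end{equation}
where ${\cal B}$ is the summed $2\to2$ squared matrix element with $s_{0i}$ replaced by the complex numbers $A_i$. The lower sign applies to an incoming quark, and is the usual sign for crossing one fermion.

Let $(i,j,l)$ be a permutation of $(1,2,3)$, and set
\begin{equation}
K_i=\frac{A_j^2+A_l^2}{A_i^2},\qquad
L_i=\frac{A_i^2}{A_jA_l}=\frac{A_j^2+A_l^2}{A_jA_l}+2 .
\end{equation}
For $N$ colours the standard Born expressions \cite{ESW} are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
subprocess & $D$ & ${\cal B}/(8g^4NC_F)$\\
\hline
$\gamma q\to q_i\,g_j\,g_l$ & $e_qz_i$ & $C_F(L_i-2)-C_AK_i$\\
$\gamma q\to q_i\,q'_j\,\bar q'_l$ & $e_qz_i+e_{q'}(z_j-z_l)$ & $T_FK_i$\\
$\gamma q\to \bar q_i\,q_j\,q_l$ & $e_q(z_j+z_l-z_i)$ & $T_F(K_j+K_l)+(2C_F-C_A)L_i$\\
$\gamma g\to g_i\,q_j\,\bar q_l$ & $e_q(z_j-z_l)$ & $C_F(L_i-2)-C_AK_i$\\
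\hline
\end{tabular}
\end{center}
Incoming antiquarks give the same result as quarks.

Jet flavours are not observed, so we sum over the distinct assignments of partons to jets. There are three in the first and third lines, and six per flavour in the other two. In the second line the terms in $e_qe_{q'}$ cancel between $j\leftrightarrow l$, leaving $2T_F\sum_iK_i[e_q^2z_i^2+e_{q'}^2(z_j-z_l)^2]$. The $T_F$ terms of the third line add up to the same expression with $q'=q$. Five sums therefore occur:
\begin{align}
U_1&=\sum_i z_i^2K_i, & U_2&=\sum_i(z_j+z_l-z_i)^2L_i, &
U_3&=\sum_i(z_j-z_l)^2(L_i-2),\nonumber\\
U_4&=\sum_i(z_j-z_l)^2K_i, & V&=\sum_i z_i^2(L_i-2).
\end{align}
The average over the initial parton is $1/(2N)$ for a quark and $T_F/(2NC_F)$ for a gluon. It turns the sum of Eq.~(\ref{key}) over final states into $(8e^2g^4/\sh)H_{q,g}$, with
\begin{align}
H_q&=C_Fe_q^2\left[\,bU_1-C_FV-(2C_F-C_A)U_2\right]-2C_FT_FS\,U_4,\nonumber\\
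H_g&=2T_FS\left(C_FU_3-C_AU_4\right),
\label{Hqg}
\end{align}
where $S$ is the sum of $e_q^2$ over the $n_f$ flavours.

Individual terms in $U_2$, $U_3$ and $V$ have poles at $z_i=z_j$, but the sums do not. To see this, write
\[
\Pi(z)=\prod_i(z-z_i)=z^3-c_1z^2+c_2z-c_3 .
\]
Then
\begin{equation}
L_i=-\frac{z_i^3(z_j-z_l)^2}{c_3\,\Pi'(z_i)},\qquad
(z_j-z_l)^2=(c_1-z_i)^2-\frac{4c_3}{z_i}.
\end{equation}
For $n\ge0$ one has $\sum_iz_i^n/\Pi'(z_i)=h_{n-2}$, where $h_{-2}=h_{-1}=0$, $h_0=1$ and $h_n=c_1h_{n-1}-c_2h_{n-2}+c_3h_{n-3}$. The sums $m_n=\sum_iz_i^nL_i$ are thus equal to $4h_n-(c_1^2h_{n+1}-2c_1h_{n+2}+h_{n+3})/c_3$, which gives
\begin{equation}
m_{-1}=\frac{c_2}{c_3},\quad m_0=3,\quad m_1=4c_1-\frac{c_2^2}{c_3},\quad
m_2=4c_1^2-2c_2-\frac{c_1c_2^2}{c_3}.
\end{equation}
Using also $\sum z_i^2=c_1^2-2c_2$ and $\sum(z_j-z_l)^2=2c_1^2-6c_2$, we find
\begin{equation}
U_2=3c_1^2-8c_2,\qquad
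U_3=-5c_1^2+6c_2+\frac{c_1c_2^2}{c_3},\qquad V=-U_2-U_3 .
\label{U23}
\end{equation}
The other two sums can be written as
\begin{equation}
U_1=\sum_i\frac{A_j^2+A_l^2}{(z_j-z_l)^2},\qquad
U_4=\sum_i\frac{A_j^2+A_l^2}{z_i^2}.
\label{U14}
\end{equation}

We now weight Eq.~(\ref{Hqg}) with the parton distributions. Let $G$ be the gluon distribution, $\Sigma=\sum(q+\bar q)$ and $F_2=x\sum e_q^2(q+\bar q)$. The polarization-dependent term becomes $\epsilon\,(8e^2g^4/\sh)\,{\rm Re}(e^{-2i\phi_e}H)$, where
\begin{equation}
H=a_1U_1+a_2U_2+a_3U_3+a_4U_4
\label{H}
\end{equation}
and
\begin{align}
a_1&=C_F\,b\,F_2/x, & a_3&=C_F\left(C_FF_2/x+2T_FSG\right),\nonumber\\
a_2&=C_F(C_A-C_F)\,F_2/x, & a_4&=-2T_FS\left(C_AG+C_F\Sigma\right).
\label{a}
\end{align}
The function $H$ is rational and homogeneous of degree two in the $z_i$, and does not involve the $z_i^*$. Of its four terms, only the first is singular when two jets coincide.

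\section{Angular distributions}

We call the jet of highest $P_T$ jet 1, and label the others so that $u_2<u_3$. Define $u=u_1$, $\ub=1-u$, $t=u_2/\ub<\frac12$ and $\tau=t(1-t)$, and decompose the transverse momenta of the softer jets as
\begin{equation}
{\bf p}_2=t\,{\bf P}+\boldsymbol\kappa,\qquad
{\bf p}_3=(1-t)\,{\bf P}-\boldsymbol\kappa,\qquad {\bf P}=-{\bf p}_1 .
\end{equation}
The moduli $\kappa$ and $P$ are related to the invariant mass $M$ of the pair by
\begin{equation}
\kappa^2=\tau M^2,\qquad P^2=u(\ub\sh-M^2).
\label{kin}
\end{equation}
The angles that we use are
\begin{equation}
\psi=\arg(\boldsymbol\kappa/{\bf P}),\qquad \Phi=\phi_e-\phi_1,\qquad
\Theta=\Phi+\psi .
\end{equation}
In the rest frame of the pair, $\psi$ is the azimuth about the photon direction, the Treiman--Yang angle \cite{TY}. For $M\to0$ it reduces, up to reflections, to the angle $\theta_H$ in the photon--parton frame. A change of $\psi$ leaves $x$, $y$, $M$ and the momentum of jet 1 fixed.

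In light-cone variables the three-body phase space is
\begin{align}
&\frac{1}{4(2\pi)^5}\,\frac{du\,dt}{u\ub\tau}\,d^2{\bf P}\,d^2\boldsymbol\kappa\;
\delta\!\left(\sh-\frac{P^2}{u\ub}-\frac{\kappa^2}{\ub\tau}\right)\nonumber\\
&\qquad=\frac{du\,dt\,dM^2}{16(2\pi)^3}\,\frac{d\phi_1}{2\pi}\,\frac{d\psi}{2\pi},
\end{align}
which is uniform in $\psi$. Including the flux factor $1/(2\sh)$ and the photon distribution $G_{\gamma/e}(y)$, and writing $d\Gamma=dx\,dy\,du\,dt\,dM^2$, we have
\begin{equation}
d\sigma=d\Gamma\,\frac{d\Phi}{2\pi}\frac{d\psi}{2\pi}
\left[\sigma_0+{\cal N}\,{\rm Re}\left(e^{-2i\phi_e}H\right)\right],\qquad
{\cal N}=\frac{2\alpha\as^2\,\epsilon\,G_{\gamma/e}}{\sh^2}.
\label{dsig}
\end{equation}
The unpolarized term $\sigma_0$ does not depend on $\Phi$. We take the scale in $\as$ and in the parton distributions to be a function of $\sh$.

The largest transverse momentum that jet 2 or 3 reaches as $\psi$ varies is $(1-t)P+\kappa$. Jet 1 therefore remains the hardest jet for all $\psi$ precisely when
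\begin{equation}
\kappa<tP .
\label{region}
\end{equation}
We restrict ourselves to this region. The jet cuts may be arbitrary, provided that an event is kept only if it would pass them for every $\psi$ and $\Phi$. This does not force the jets to be close together. At $t=\frac12$, for example, their transverse momenta are at least $P/2-\kappa$, and their separation in the $(\eta,\phi)$ plane is
\[
\Delta r=|\ln(z_2/z_3)|=2\left|{\rm artanh}(2\boldsymbol\kappa/{\bf P})\right|\ge2\arctan(2\kappa/P).
\]
For $P=50$~GeV and $P_T>10$~GeV, the cut $\Delta r>0.4$ leaves $5.1<\kappa<15$~GeV, and $\Delta r>1$ leaves $13.7<\kappa<15$~GeV.

With $z_c={\bf P}/(\ub\sqrt{\sh})$, the jet coordinates are
\begin{equation}
(z_1,z_2,z_3)=z_c\,\bigl(\zeta,\;1+(1-t)\delta,\;1-t\delta\bigr),\qquad
\zeta=-\frac{\ub}{u},\qquad \delta=\frac{\kappa}{\tau P}\,e^{i\psi}.
\end{equation}
Varying $\psi$ thus takes $\delta$ round a circle. By Eqs.~(\ref{U23}) and (\ref{U14}), $H$ has a double pole at $\delta=0$, and its other poles lie at $z_2=0$, $z_3=0$, $z_2=z_1$ and $z_3=z_1$. Since $\zeta<0$ and $t<\frac12$, the nearest of these is $z_2=0$, at $|\delta|=1/(1-t)$. But $|\delta|<1/(1-t)$ is just the condition (\ref{region}). Throughout that region we therefore have a convergent Laurent series,
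\begin{equation}
H=z_c^2\sum_{n\ge-2}f_n\,\delta^n ,
\end{equation}
with real coefficients that depend on the jets only through $u$ and $t$. The polarized term in Eq.~(\ref{dsig}) is then a sum of harmonics $\cos(2\Phi-n\psi)$, and the corresponding moments are
\begin{equation}
I_n\equiv\int 2\cos(2\Phi-n\psi)\,\frac{d\sigma}{d\Gamma}
={\cal N}\,|z_c|^2f_n|\delta|^n .
\label{In}
\end{equation}
In particular, for any colour factors and parton distributions,
\begin{equation}
I_n=0\qquad\mbox{for all } n\le-3 .
\label{null}
\end{equation}

The pole at $\delta=0$ comes entirely from the term $z_1^2K_1$ in $U_1$. We write $K_1=(1+\xi^2)/2$, where
\begin{equation}
\xi=\frac{A_2-A_3}{A_1}
=\frac1\zeta\left[\frac{2(1-\zeta)}{\delta}+(1-2t)(2-\zeta)-2\tau\delta\right].
\label{xi}
\end{equation}
Hence $f_{-2}=2a_1(1-\zeta)^2=2a_1/u^2$. The moment $I_{-2}$ is that of $2\cos2\Theta$, and Eqs.~(\ref{kin}) and (\ref{In}) give our main result:
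\begin{equation}
\boxed{\;I_{-2}=4\alpha\as^2\,\epsilon\,G_{\gamma/e}\,\frac{F_2}{x}\;
C_F\,(C_A-2T_Fn_f)\;\frac{t(1-t)}{\sh M^2}
\left(1-\frac{M^2}{\ub\sh}\right)^{2}\;}
\label{main}
\end{equation}
No expansion in $M^2/\sh$ or in $\Delta r$ has been made. The gluon distribution, the $C_F^2$ terms and the identical-quark interference have all dropped out. The only hadronic input is the structure function $F_2$, and it multiplies $b$ as an overall positive factor.

The collinear limit provides an independent check of the sign and normalization. For $\gamma q\to qg$ the cross section is $d\hat\sigma/du=2\pi\alpha\as e_q^2C_F(u+1/u)/\sh$. By the Klein--Nishina formula, the gluon has a degree of linear polarization $2\epsilon/(u+1/u)$. For $t<\frac12$, a fully polarized gluon splits with probability $(\as/2\pi)\,dt\,dM^2/M^2$ times \cite{ESW}
\begin{equation}
2C_A\left(\frac{t}{1-t}+\frac{1-t}{t}+\tau\right)+2T_Fn_f(1-2\tau)+2\tau b\cos2\chi ,
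\label{split}
\end{equation}
where $\chi$ is the angle between its polarization and the plane of the splitting. Here $\chi=\Theta$, and the product of these factors is Eq.~(\ref{main}) without the last bracket. That bracket is therefore the whole correction for finite opening angle. The check also shows why the electron is needed: for $\epsilon=0$ the gluon is unpolarized, so $\theta_H$ alone carries no spin correlation in this limit.

Equation (\ref{main}) does not separate $C_A$ from $n_f$. A second colour combination is contained in $I_0$, the ordinary $\cos2\Phi$ moment. From Eqs.~(\ref{U23}), (\ref{U14}) and (\ref{xi}), the $\delta^0$ terms of $U_1/z_c^2,\dots,U_4/z_c^2$ are respectively
\begin{gather}
\zeta^2-2\zeta+4-2\tau(\zeta^2-6\zeta+6),\qquad 3\zeta^2-4\zeta+4,\nonumber\\
(1-\zeta)^2(2-\zeta)/\zeta,\qquad 2(1-\zeta)^2(1+\zeta^2)/\zeta^2 .
\end{gather}
Substituting $\zeta=-\ub/u$, we obtain
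\begin{equation}
I_0={\cal N}\,\frac{\ub\sh-M^2}{u\ub^4\sh}\,W(u),
\end{equation}
where $W$ is the quartic polynomial
\begin{align}
W(u)={}&a_1\ub^2\left[1+3u^2-2\tau(1+4u+u^2)\right]+a_2\ub^2(3-2u+3u^2)\nonumber\\
&-a_3(1-u^2)+2a_4(u^2+\ub^2).
\end{align}
The two terms which contain the gluon distribution are only quadratic in $u$. The coefficient of $(u-\frac12)^3$ in $W$ is $-2(a_2+4\tau a_1)$, and it is projected out by the Legendre polynomial $P_3$. At fixed $x$, $y$, $t$ and $M$, and for any accepted interval $|u-\frac12|<h$, we thus have
\begin{equation}
a_2=-\frac{35}{8h^4}\int_{1/2-h}^{1/2+h}du\;
P_3\!\left(\frac{u-\frac12}{h}\right)W(u)\;-\;4\tau a_1 .
\label{second}
\end{equation}
Both terms on the right are measurable, the first through $I_0$ and the second through $I_{-2}$.

By Eq.~(\ref{a}), $a_2$ has the sign of $C_A-C_F$. It is positive in QCD and negative in an abelian gluon theory, whatever the coupling, the number of flavours or the parton distributions. In the ratio
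\begin{equation}
R=\frac{a_1}{a_2}=\frac{C_A-2T_Fn_f}{C_A-C_F}
\end{equation}
the factors $F_2$, $\as$, $\epsilon$ and $G_{\gamma/e}$ all cancel. For $n_f=5$, QCD gives $R=-6/5$. The U(1)$_3$ model has $C_F=1$, $C_A=0$ and $T_F=3$, and gives $R=+30$. If its coupling is set to $\frac43\as$, as in Ref.~\cite{MS}, its $\cos2\Theta$ moment is 20 times that of QCD at every point of the region (\ref{region}).

So far we have considered direct photons. The quark distributions in a resolved photon do not depend on its linear polarization, so they contribute to none of the $I_n$. There remains the linearly polarized gluon distribution of the photon, which is suppressed by a power of $\as$ \cite{lin}. Its contribution in fact has the same colour dependence. With a gluon in place of the photon, the interfering amplitudes are still MHV and conjugate MHV, with at most a simple pole in each spinor product. Their interference is again rational and homogeneous of degree two in the $z_i$, with at most double poles at $z_i=0$ and $z_i=z_j$. Equation (\ref{null}) follows as before. The coefficient $f_{-2}$ is independent of $M$ and can be evaluated at $M\to0$, where Eq.~(\ref{split}) makes it proportional to $b$. The same argument applies to three-jet production by a linearly polarized gluon in hadron collisions.

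\section{Light gluino production}

The gluino of mass 5~GeV considered in Ref.~\cite{MS} has since been excluded by LEP data \cite{ALEPH,KS}. It remains a useful example of a neutral coloured particle, and we do not claim a new mass limit. Squarks are taken to be heavy.

The process $\gamma q\to q\gl\gl$ is given by the second line of the table in Section 2, with $e_{q'}=0$ and $T_F\to C_A$. There are three assignments instead of six, because the gluinos are identical. A massless gluino therefore changes only $a_1$, through
\begin{equation}
b\to b-C_A .
\end{equation}
In other words, it cancels the $C_A$ term of $U_1$ at every point of phase space. A gluino distribution in the proton would add the process $\gamma\gl\to\gl q\bar q$, which has $D=e_q(z_j-z_l)$ and ${\cal B}\propto K_i$. This contributes only to $a_4$ and affects neither sum rule. For $n_f=5$ the gluino changes $b$ from $-2$ to $-5$. The $\cos2\Theta$ moment is multiplied by $5/2$, and $R$ becomes $-3$.

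The dependence on the gluino mass $m$ can also be found in closed form. Let the quark be jet 1. In the rest frame of the pair, let ${\bf n}$ be the direction of one gluino and $\beta=(1-4m^2/M^2)^{1/2}$ its velocity. The first of Eqs.~(\ref{kin}) becomes $\kappa^2=\tau M^2-m^2$, the phase space keeps its form, and in suitable axes
\[
\beta{\bf n}=\left(2\kappa\cos\psi/M,\;2\kappa\sin\psi/M,\;1-2t\right).
\]
For $m=0$, Eq.~(\ref{xi}) can be rewritten as
\begin{equation}
\xi=\frac1\zeta\left[2(1-\zeta)\frac{P\kappa}{M^2}e^{-i\psi}+(1-2t)(2-\zeta)-\frac{2\kappa}{P}e^{i\psi}\right]
={\bf v}\cdot{\bf n}.
\label{xim}
\end{equation}
The complex vector ${\bf v}$ is independent of ${\bf n}$ and satisfies ${\bf v}\cdot{\bf v}=[(2-\zeta)^2-4(1-\zeta)]/\zeta^2=1$.

The pair is produced through a single virtual gluon, so for any mass its spin sum is proportional to $M^2(\delta_{ab}-\beta^2n_an_b)$. This is contracted with a tensor $T_{ab}$ that depends on neither $m$ nor ${\bf n}$. We normalize $T$ so that the contraction equals $K_1=[1+({\bf v}\cdot{\bf n})^2]/2$ at $\beta=1$. Averaging this equality over ${\bf n}$ gives ${\rm tr}\,T=1$. For general $\beta$ the contraction is then $(1-\beta^2)\,{\rm tr}\,T+\beta^2K_1$, so the effect of the mass is the replacement
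\begin{equation}
K_1\to1-\tfrac12\beta^2+\tfrac12({\bf v}\cdot\beta{\bf n})^2 .
\label{Km}
\end{equation}
Here ${\bf v}\cdot\beta{\bf n}$ is the first expression in Eq.~(\ref{xim}), evaluated with massive kinematics. Taking the coefficient of $e^{-2i\psi}$, we find that events in which the quark is the hardest jet contribute to $I_{-2}$ as in Eq.~(\ref{main}), with
\begin{equation}
b\,\tau\;\to\;-C_A\left(\tau-\frac{m^2}{M^2}\right).
\end{equation}
Events in which a gluino is the hardest jet are described by Eq.~(\ref{Km}) with the labels permuted. They do not contribute to $I_{-2}$ for $m=0$, and otherwise give a correction of relative order $m^2/\kappa^2$ at fixed kinematic ratios. The heavy-quark mass effects that we have neglected are of the same type.

The gain over the $\theta_H$ distribution is that the gluino no longer has to be found on top of a much larger, separately calculated QCD term. The gluino events themselves are still rare. To indicate the size of the signal, we take quark-initiated events in the collinear limit at $u=t=\frac12$. Adding the splitting $q\to qg$ to Eq.~(\ref{split}) gives
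\begin{equation}
\langle2\cos2\Theta\rangle=\frac{2\epsilon}{5}\,
\frac{C_A-2T_Fn_f}{\frac92C_A+5C_F+T_Fn_f},
\end{equation}
where a massless gluino adds $C_A/2$ to $T_Fn_f$. The predictions for $n_f=5$ are collected below. The first three columns follow from the exact sum rules, while the last refers only to this limit.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $I_{-2}/I_{-2}^{\rm QCD}$ & sign of $a_2$ & $R$ & $\langle2\cos2\Theta\rangle/\epsilon$\\
\hline
QCD & $1$ & $+$ & $-6/5$ & $-3.5\%$\\
QCD $+$ gluino & $5/2$ & $+$ & $-3$ & $-8.3\%$\\
U(1)$_3$ & $20$ & $-$ & $+30$ & $-60\%$\\
\hline
\end{tabular}
\end{center}
Since $2\cos2\Theta$ has variance close to 2, separating two asymmetries that differ by $\Delta$ at five standard deviations takes about $50/\Delta^2$ events. If $\epsilon<1$ and the gluon-initiated events together halve the asymmetry, this means about 600 accepted events for the abelian model and about $10^5$ for the gluino. These are rough estimates which ignore detector effects. The projection (\ref{second}) extracts a cubic coefficient, and will need much larger samples than the $\cos2\Theta$ moment.

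\section{Conclusions}

We have shown that the part of the $3+1$ jet photoproduction cross section which depends on the linear polarization of the photon is a sum of four rational functions of the jet directions. As a result, one moment of the angle $\Theta$ measures $C_A-2T_Fn_f$ for well separated jets, with no contamination from the other colour structures, and an infinite set of further moments vanishes. The $\cos2\Theta$ moment is 20 times larger in the U(1)$_3$ model than in QCD, and $5/2$ times larger with a massless gluino. A second projection gives $C_A-C_F$, and hence a sign test of the non-abelian theory that needs no knowledge of the parton distributions.

The sum rules are leading-order relations. They will receive corrections of relative order $\as$, $Q^2/\kappa^2$ and $m_q^2/\kappa^2$, as well as hadronization corrections, none of which has been calculated here. Their measurement requires the azimuth of the scattered electron at low $Q^2$, and the vanishing moments (\ref{null}) would provide a check on such corrections within the same data.

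\end{document}
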